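\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{example}[theorem]{Example}

\newcommand{\ct}{\mathscr T}
\newcommand{\cu}{\mathscr U}
\newcommand{\cv}{\mathscr V}
\newcommand{\cc}{\mathscr C}
\newcommand{\cd}{\mathscr D}
\newcommand{\cl}{\mathscr L}
\newcommand{\ck}{\mathscr K}
\newcommand{\ca}{\mathscr A}
\newcommand{\cn}{\mathscr N}
\newcommand{\cm}{\mathscr M}
\newcommand{\car}{\mathscr R}
\newcommand{\cx}{\mathscr X}
\newcommand{\cy}{\mathscr Y}
\newcommand{\cz}{\mathscr Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbf D}
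\newcommand{\T}{\Sigma}
\newcommand{\Tm}{\Sigma^{-1}}
\newcommand{\la}{\longrightarrow}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\sh}{\mathit{shift}}
\newcommand{\gen}[1]{\overline{\langle#1\rangle}^{(-\infty,0]}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title{The {\it t--}structures generated by objects, beyond well generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ct$ be a perfectly generated triangulated category. Assume that for each object $x$ there is a regular cardinal $\lambda$ with $|\Hom(x,x^{(\lambda)})|\leq\lambda$. We show that every set of objects of $\ct$ generates a {\it t--}structure. This strictly extends Neeman's theorem for well generated categories, and it becomes false if the bound $\lambda$ is relaxed to $2^\lambda$.

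We also treat the dual of Neeman's theorem. It holds in every well generated category if there is a proper class of strongly compact cardinals. But it is consistent with ZFC that it fails: the derived category of a countable ring can have a colocalizing subcategory which is generated by one object and is not reflective.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

In \cite{Nee18} Neeman proved a general existence theorem for {\it t--}structures. Let us recall what it says.

Take a triangulated category $\ct$ with coproducts and a set of objects $S$. Write $\gen S$ for the closure of $S$ under coproducts, extensions, direct summands and positive suspensions. We say that $S$ \emph{generates a t--structure} if $\gen S=\ct^{\leq0}$ for some {\it t--}structure. Alonso, Jerem\'{\i}as and Souto \cite{AJS} showed that this happens when the objects of $S$ are compact, or when $\ct$ has a suitable model. By \cite[Theorem~2.3]{Nee18} it happens for every $S$ as soon as $\ct$ is well generated. The statement extends formally to any $S$ lying in a well generated localizing subcategory, hence to the locally well generated categories of \v{S}\v{t}ov\'{\i}\v{c}ek \cite{Sto}.

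Well generation asks for generators which are both \emph{perfect} and \emph{small}, see Krause \cite{Kra01}. In this article smallness is replaced by a count. Write $x^{(\lambda)}$ for the coproduct of $\lambda$ copies of $x$. Our main result is

\medskip\noindent
{\bf Theorem~\ref{main}.}\ \ \emph{Let $\ct$ be a perfectly generated triangulated category. Suppose that for each $x\in\ct$ there is a regular cardinal $\lambda$ with $|\Hom(x,x^{(\lambda)})|\leq\lambda$. Then every set of objects of $\ct$ generates a t--structure.}
\medskip

No model is assumed, and every well generated category satisfies the hypotheses. Proposition~\ref{strict} gives a category which satisfies them and contains an object lying in no well generated localizing subcategory. Proposition~\ref{sharp} shows that the theorem fails with the bound $2^\lambda$ in place of $\lambda$. Thus perfect generation alone is not enough, and under the generalized continuum hypothesis our bound is the best possible.

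Among earlier results, Bondarko \cite{Bon} proved that a perfect set generates a weight structure, and noted that no analog was known for {\it t--}structures. Theorem~\ref{main} gives one under a growth condition; we do not decide whether that condition is needed when $S$ itself is perfect. Bounds on the cardinalities of Hom sets were used by Franke \cite{Fra} to prove Brown representability.

A word about the proof. Neeman shows that a certain functor takes small values, by factoring maps through the category $\ct^\alpha$ of $\alpha$--compact objects. For us $S$ need not lie in any $\ct^\alpha$. Instead, a pigeonhole argument shows that the generator behaves like a small object with respect to coproducts of size at most $\lambda$. From this we deduce that everything built from $S$ using such coproducts can be built in $\lambda+\omega+1$ steps. A bound on the number of steps yields precovers, and precovers yield truncations.

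The best known perfectly generated categories which are not well generated are the opposites of compactly generated ones. This leads to our second question: does Neeman's theorem hold for the opposite of a well generated category? For categories with combinatorial models, Casacuberta, Guti\'errez and Rosick\'y \cite{CGR} proved this, even for proper classes of objects, from Vop\v{e}nka's principle. Casacuberta and Guti\'errez \cite{CG} showed that the statement for classes is equivalent to the weak Vop\v{e}nka principle. In ZFC, Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS20} constructed the {\it t--}structure whose aisle is left orthogonal to the desuspensions of a pure-injective object, in the so-called standard well generated categories. Our Theorem~\ref{dual}, also proved in ZFC, contains this last result and identifies the coaisle. It has the following model-free consequence.

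\medskip\noindent
{\bf Corollary~\ref{dualcor}.}\ \ \emph{Assume there is a proper class of strongly compact cardinals. If $\ct$ is well generated, then every set of objects of $\ct^{\rm op}$ generates a t--structure.}
\medskip

Some set-theoretic assumption is unavoidable, as our last result shows.

\medskip\noindent
{\bf Theorem~\ref{inL}.}\ \ \emph{Assume $V=L$ and that there is no weakly compact cardinal. Over the free algebra $R=\F_2\langle x,y\rangle$ there is a countable module $E$ such that the colocalizing subcategory of $\D(R)$ generated by $E$ is not reflective.}
\medskip

These assumptions are consistent if ZFC is. Whether the reflectivity of colocalizing subcategories requires axioms beyond ZFC is a question recorded in \cite{BCHS} and, for spectra, in \cite[Section~3.1]{CG}. For derived categories of rings it does, even for singly generated subcategories. We make no claim about spectra.

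\section{$t$--structures via precovers}

In this section $\ct$ is any triangulated category with coproducts.

\begin{reminder}
Hom sets are small, subcategories are full and closed under isomorphism, and regular cardinals are infinite. The class $\cx*\cz$ consists of the $y$ admitting a triangle $x\la y\la z$ with $x\in\cx$ and $z\in\cz$. The fiber of a map is $\fib(f)=\Tm\cone(f)$. The octahedral axiom gives
\[
\cone(gf)\in\cone(f)*\cone(g),\qquad \fib(gf)\in\fib(f)*\fib(g).
\]
We put $\cx^\perp=\{y\mid\Hom(\cx,y)=0\}$, and define ${}^\perp\cx$ dually. An \emph{$\cx$--precover} of $t$ is a map $x\la t$, with $x\in\cx$, through which all maps from $\cx$ to $t$ factor. The dual notion is a \emph{preenvelope}.

A \emph{pre-aisle} is a subcategory $\cu$ containing $0$ and closed under $\T$, extensions and direct summands. It is an \emph{aisle}, that is the $\ct^{\leq0}$ of a {\it t--}structure, exactly when every $t$ admits a triangle $u\la t\la v$ with $u\in\cu$ and $v\in\cu^\perp$. Equivalently the inclusion of $\cu$ has a right adjoint, see \cite[Section~1]{KV}. In this case $\cu^\perp$ is called the \emph{coaisle}.
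\end{reminder}

\begin{construction}\label{levels}
Let $S$ be a set of objects with $\T S\subset S$. Define subcategories $\cl_\rho$, one for each ordinal $\rho$, as follows.
\begin{enumerate}[\upshape(i)]
\item $\cl_0$ consists of the coproducts of objects of $S$.
\item If $\rho>0$, then $\cl_\rho$ consists of the coproducts of objects of $\bigcup_{\sigma<\rho}\cl_\sigma*\cl_\sigma$.
\end{enumerate}
The $\cl_\rho$ increase with $\rho$, lie in $\gen S$, and are closed under $\T$ and coproducts.
\end{construction}

The next lemma is the usual construction of products and intersections of projective classes, as in Christensen \cite{Chr}. We need to keep track of sizes.

\begin{lemma}\label{precover}
Every $t\in\ct$ has an $\cl_\rho$--precover $k\la t$, for every $\rho$.

Suppose further that $\lambda\geq|S|$ is an infinite cardinal, that $\cc$ is a triangulated subcategory with $|\Hom(s,x)|\leq\lambda$ for all $s\in S$ and $x\in\cc$, and that $\cu\subset\cc$ is a pre-aisle containing $S$ and closed under coproducts of $\leq\lambda$ objects. If $t\in\cc$ and $|\rho|\leq\lambda$, then $k$ may be chosen in $\cu$.
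\end{lemma}

\begin{proof}
We use induction on $\rho$. For $\rho=0$ take the coproduct of all maps $s\la t$ with $s\in S$.

Let $\rho>0$. For each $\sigma<\rho$ choose an $\cl_\sigma$--precover $k'\la t$ with cone $t'$, and an $\cl_\sigma$--precover $k''\la t'$ with cone $t''$. Let $k_\sigma\la t$ be the fiber of $t\la t'\la t''$, so that $k_\sigma\in k'*k''$. Consider a triangle $a\la y\la b$ with $a,b\in\cl_\sigma$, and a map $y\la t$. The composite $y\la t'$ vanishes on $a$ and therefore factors through $b$. Hence $y\la t''$ is zero, and $y\la t$ factors through $k_\sigma$. It follows that $k=\coprod_{\sigma<\rho}k_\sigma\la t$ is an $\cl_\rho$--precover.

Under the additional hypotheses each coproduct used has at most $\lambda$ terms. By induction we may take $k'\in\cu$. Then $t'\in\cc$, and we may take $k''\in\cu$. Thus $k\in\cu$.
\end{proof}

The passage from precovers to truncations is also known, see \cite{Nee10,SS11,CGR}. We prove the relative form we will use.

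\begin{lemma}\label{truncate}
Let $\cu$ be a pre-aisle contained in a triangulated subcategory $\cc$, and assume every object of $\cc$ has a $\cu$--precover. Then every $t\in\cc$ admits a triangle $u\la t\la v$ with $u\in\cu$ and $v\in\cu^\perp$.
\end{lemma}

\begin{proof}
Choose a $\cu$--precover $f:k\la t$ with cone $t'$, and a $\cu$--precover $k'\la t'$. Let $g:k\la k''$ be the cone of the composite $\Tm k'\la\Tm t'\la k$. Then $k''\in k*k'\subset\cu$, and $f=f''g$ for some $f'':k''\la t$. Since $f$ is a precover we have $f''=fh$ for some $h$. Put $e=hg$. Then $fe=f$, and
\begin{enumerate}[\upshape(i)]
\item If $a:y\la k$ satisfies $y\in\Tm\cu$ and $fa=0$, then $ea=0$.
\end{enumerate}
Indeed such an $a$ factors through $\Tm t'$, hence through $\Tm k'$, and so $ga=0$.

As $k\in\cu\subset\Tm\cu$ we may apply (i) to $a=1-e$, and we learn that $e$ is idempotent. Idempotents split in $\ct$ by \cite[Proposition~1.6.8]{Nee01}; let $u\in\cu$ be the image of $e$. The map $\Hom(y,u)\la\Hom(y,t)$ induced by $f$ is surjective for $y\in\cu$ because $fe=f$, and is injective for $y\in\Tm\cu$ by (i). Therefore the cone of $u\la t$ lies in $\cu^\perp$.
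\end{proof}

Finally we need a way to recognize that an object lies in some $\cl_\rho$.

\begin{lemma}\label{telescope}
Let $x=x_0\la x_1\la x_2\la\cdots$ be a sequence for which $1-\sh$ is an automorphism of $\coprod_n x_n$. Put $w=\coprod_n\fib(x\la x_n)$. Then $x\in w*\T w$.
\end{lemma}

\begin{proof}
The map $\pi:\coprod_n x\la\coprod_n x_n$ has cone $\T w$, and hence so does $(1-\sh)\pi=\pi(1-\sh)$. The endomorphism $1-\sh$ of $\coprod_n x$ has cone $x$. The octahedral axiom now gives a triangle $x\la\T w\la\T w$, which rotates to $w\la x\la\T w$.
\end{proof}

\section{Main theorem}

\begin{reminder}\label{perfect}
A triangulated category $\ct$ with coproducts is \emph{perfectly generated} if it has an object $G\cong\T G$ such that the functor $\Gamma=\Hom(G,-)$ satisfies
\begin{enumerate}[\upshape(i)]
\item If $\Gamma(x)=0$ then $x=0$.
\item If $\{f_i\}$ is a set of maps with each $\Gamma(f_i)$ surjective, then $\Gamma(\coprod f_i)$ is surjective.
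\end{enumerate}
The definition is usually given for a set of generators; take $G$ to be the coproduct of all their shifts. Call $f$ a \emph{ghost} if $\Gamma(f)=0$. Completing maps to triangles, we see that (ii) says that coproducts of ghosts are ghosts. By (i), the functor $\Gamma$ reflects isomorphisms. By Krause \cite{Kra02} such a $\ct$ satisfies Brown representability, has products, and has no proper localizing subcategory containing $G$.
\end{reminder}

\begin{defin}
A triangulated category with coproducts has \emph{moderate growth} if, for each object $x$, there is a regular cardinal $\lambda$ with $|\Hom(x,x^{(\lambda)})|\leq\lambda$.
\end{defin}

\begin{example}\label{wellgen}
Let $\ct$ be well generated. It is perfectly generated by \cite[Theorem~A]{Kra01}. By \cite[Proposition~8.4.2]{Nee01} each object $x$ is $\alpha$--small for some regular $\alpha$, meaning that every map from $x$ to a coproduct factors through $<\alpha$ summands. Choose $\nu\geq\alpha$ with $\nu\geq|\Hom(x,x^{(\alpha)})|$, and put $\lambda=(2^\nu)^+$. Then $\lambda$ is regular and $\lambda^\nu=\lambda$, hence
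\[
|\Hom(x,x^{(\lambda)})|\ \leq\ \lambda^\alpha\cdot\nu\ =\ \lambda .
\]
Thus $\ct$ has moderate growth.
\end{example}

\begin{construction}\label{scale}
Let $\ct\neq0$ be perfectly generated and of moderate growth, with $G$ and $\Gamma$ as in Reminder~\ref{perfect}. Fix an object $t$ and a set of objects $S$ with $\T S\subset S$.

For regular $\beta$, let $\langle G\rangle^\beta$ be the smallest thick subcategory containing $G$ and closed under coproducts of $<\beta$ objects. The union of these is localizing, hence equals $\ct$. Choose an infinite $\nu\geq|S|$ with $S\cup\{t\}\subset\langle G\rangle^{\nu^+}$. Moderate growth, applied to $x=G^{(\nu)}$, produces a regular $\lambda$ with $|\Gamma(G^{(\lambda)})|^\nu\leq\lambda$. Since the $\lambda$ inclusions $G\la G^{(\lambda)}$ are distinct, we obtain
\begin{enumerate}[\upshape(i)]
\item $|\Gamma(G^{(\lambda)})|=\lambda=\lambda^\nu$. In particular $\nu<\lambda$.
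\end{enumerate}
Now put
\[
\cc=\{x\in\ct\ :\ |\Gamma(x)|\leq\lambda\},\qquad\qquad\cd=\langle G\rangle^\lambda .
\]
The subcategory $\cc$ is thick. By (i), an object $x$ lies in $\cc$ exactly when there is a map $G^{(\lambda)}\la x$ which $\Gamma$ takes to a surjection. So Reminder~\ref{perfect}(ii) gives
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{1}
\item $\cc$ is closed under coproducts of $\leq\lambda$ objects, and $S\cup\{t\}\subset\cd\subset\cc$.
\end{enumerate}
The objects $y$ with $|\Hom(y,x)|\leq\lambda$ for all $x\in\cc$ form a thick subcategory containing $G$. It is closed under coproducts of $\leq\nu$ objects, as $\lambda^\nu=\lambda$. Therefore
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{2}
\item $|\Hom(s,x)|\leq\lambda$ for all $s\in S$ and $x\in\cc$.
\end{enumerate}
Finally let $\cu$ be the smallest pre-aisle containing $S$ and closed under coproducts of $\leq\lambda$ objects. Then $\cu\subset\cc\cap\gen S$, and $S,\lambda,\cc,\cu$ satisfy all the hypotheses of Lemma~\ref{precover}.
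\end{construction}

The next three lemmas use this notation. The first turns the count into a factorization. The use of almost disjoint sets for such a purpose comes from the theory of set functors, see Koubek \cite{Kou}.

\begin{lemma}\label{pigeon}
Every map $f:G\la G^{(\lambda)}$ factors through a subcoproduct with $<\lambda$ summands.
\end{lemma}

\begin{proof}
Because $\lambda$ is regular there are $\lambda^+$ functions $\lambda\la\lambda$, any two of which agree at $<\lambda$ places \cite[Chapter~9]{Jech}. Taking graphs, and identifying $\lambda\times\lambda$ with $\lambda$, we get $\lambda^+$ injections $j_\xi:\lambda\la\lambda$ whose images pairwise meet in sets of cardinality $<\lambda$. Write $j_\xi$ also for the induced endomorphism of $G^{(\lambda)}$.

Since $|\Gamma(G^{(\lambda)})|=\lambda$, there are $\xi\neq\zeta$ with $j_\xi f=j_\zeta f$. Let $r$ be the left inverse of $j_\xi$ which kills the summands outside its image. Then $f=rj_\xi f=rj_\zeta f$. But $rj_\zeta$ factors through the subcoproduct indexed by $j_\xi^{-1}\big(j_\zeta(\lambda)\big)$, a set of cardinality $<\lambda$.
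\end{proof}

\begin{lemma}\label{factor}
Let $|I|\leq\lambda$, let $\{x_i\}_{i\in I}$ be objects of $\cc$, and let $y\in\cd$. Then every map $y\la\coprod x_i$ factors through a coproduct of maps $d_i\la x_i$, where all the $d_i$ lie in $\cd$ and fewer than $\lambda$ of them are nonzero.
\end{lemma}

\begin{proof}
We work in the triangulated category $\cc^I$ of families. Call a family $d_\bullet$ \emph{short} if its members lie in $\cd$ and fewer than $\lambda$ of them are nonzero. The short families form a triangulated subcategory, closed under coproducts of $<\lambda$ objects since $\lambda$ is regular.

Let $\cy$ be the class of $y\in\ct$ for which the conclusion holds for every $x_\bullet\in\cc^I$. It is closed under $\T^{\pm1}$, direct summands and coproducts of $<\lambda$ objects. To see that $\cd\subset\cy$ it remains to prove two assertions.
\begin{enumerate}[\upshape(i)]
\item $G\in\cy$.
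\end{enumerate}
Choose maps $G^{(\lambda)}\la x_i$ which $\Gamma$ takes to surjections. By Reminder~\ref{perfect}(ii) any map $G\la\coprod x_i$ lifts to $G^{(I\times\lambda)}$. By Lemma~\ref{pigeon} the lift factors through $G^{(J)}$ for some $J\subset I\times\lambda$ with $|J|<\lambda$. Take for $d_i$ the part of $G^{(J)}$ lying over $i$.
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{1}
\item $\cy*\cy\subset\cy$.
\end{enumerate}
Let $y'\la y\la y''$ be a triangle with $y',y''\in\cy$, and let $f:y\la\coprod x_i$. The restriction of $f$ to $y'$ factors through the coproduct of some $d'_\bullet\la x_\bullet$ with $d'_\bullet$ short; let $x'_\bullet$ be its cone. The composite $y\la\coprod x'_i$ then factors through a map $y''\la\coprod x'_i$. This in turn factors through the coproduct of some $d''_\bullet\la x'_\bullet$ with $d''_\bullet$ short; let $x''_\bullet$ be its cone. The composite $y\la\coprod x''_i$ vanishes. So $f$ factors through the coproduct of the fiber $d_\bullet$ of $x_\bullet\la x''_\bullet$, and $d_\bullet\in d'_\bullet*d''_\bullet$ is short.
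\end{proof}

With Lemma~\ref{factor} available, the argument of \cite[Lemma~2.2]{Nee18} can be run inside $\cc$.

\begin{lemma}\label{through}
Every map $d\la u$, with $d\in\cd$ and $u\in\cu$, factors through an object of $\ck=\cd\cap\bigcup_{\rho<\lambda}\cl_\rho$.
\end{lemma}

\begin{proof}
The class $\ck$ contains $S$ and is closed under $\T$, extensions and coproducts of $<\lambda$ objects. Let $\car$ be the class of $r\in\cc$ such that every map from $\cd$ to $r$ factors through $\ck$. It contains $S$ and is closed under $\T$ and direct summands. By Lemma~\ref{factor} it is closed under coproducts of $\leq\lambda$ objects. The inclusion $\cu\subset\car$ will follow once we check extensions.

Let $r'\stackrel a\la r\stackrel b\la r''$ be a triangle with $r',r''\in\car$, and let $f:d\la r$ with $d\in\cd$. Factor $bf$ as $d\la k''\la r''$ with $k''\in\ck$, and let $j:w\la d$ be the fiber of $d\la k''$. Then $w\in\cd$ and $bfj=0$. So $fj$ lifts to $r'$, and the lift factors as $w\stackrel h\la k'\stackrel m\la r'$ with $k'\in\ck$. Let $k$ be the homotopy pushout of $j$ and $h$. Then $k\in k'*k''\subset\ck$, and the equality $fj=amh$ shows that $f$ factors through $k$.
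\end{proof}

\begin{theorem}\label{main}
Let $\ct$ be a perfectly generated triangulated category of moderate growth. For every set of objects $S$, the subcategory $\gen S$ is the aisle of a t--structure on $\ct$.
\end{theorem}

\begin{proof}
We may assume $\ct\neq0$ and $\T S\subset S$. Fix $t\in\ct$, and let $\lambda,\cc,\cu$ be as in Construction~\ref{scale}. We first prove that
\[
\cu\ \subset\ \cl_{\lambda+\omega+1},
\]
where the sum is a sum of ordinals.

Let $u_0\in\cu$. Given $u_n\in\cu$, Lemma~\ref{precover} provides an $\cl_\lambda$--precover $k_n\la u_n$ with $k_n\in\cu$. Its cone $u_{n+1}$ again lies in $\cu$. By Lemma~\ref{through} every map $G\la u_n$ factors through $\cl_\lambda$, hence through $k_n$. Thus $u_n\la u_{n+1}$ is a ghost. Coproducts of ghosts are ghosts, so $\Gamma$ takes the endomorphism $1-\sh$ of $\coprod u_n$ to the identity, and $1-\sh$ is invertible. By Lemma~\ref{telescope} we have $u_0\in w*\T w$, where $w=\coprod\fib(u_0\la u_n)$. The $n$th fiber lies in $\cl_{\lambda+n}$ by the octahedral axiom. Hence $w\in\cl_{\lambda+\omega}$ and $u_0\in\cl_{\lambda+\omega+1}$, as claimed.

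The ordinal $\lambda+\omega+1$ has cardinality $\lambda$. By Lemma~\ref{precover} every object of $\cc$ has an $\cl_{\lambda+\omega+1}$--precover with source in $\cu$, and by the claim this is a $\cu$--precover. Lemma~\ref{truncate} gives a triangle
\[
u\la t\la v\qquad\text{with}\qquad u\in\cu\subset\gen S,\qquad v\in\cu^\perp\subset S^\perp .
\]
The objects $x$ with $\Hom(\T^nx,v)=0$ for all $n\geq0$ form a pre-aisle, which contains $S$ and is closed under all coproducts. So $v$ is orthogonal to the whole of $\gen S$. Since $t$ was arbitrary, the theorem follows.
\end{proof}

\section{Two examples}

We next show that Theorem~\ref{main} goes beyond the well generated case, and that its growth hypothesis cannot be dropped. Both examples come from one construction. As in Casacuberta and Neeman \cite{CN}, it involves a proper class of operations. From now on $\F$ is the field with two elements.

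\begin{construction}\label{comma}
For an infinite cardinal $\kappa$ and an $\F$--vector space $V$, put
\[
\Phi_\kappa(V)=\Hom_\F(\F^{(\kappa)},V)\big/\{\text{maps of rank}<\kappa\}.
\]
This is an additive functor, and it vanishes on $V$ when $\dim V<\kappa$. So for any class $K$ of infinite cardinals we have endofunctors of the category of vector spaces
\[
\Phi(V)=\bigoplus_{\kappa\in K}\Phi_\kappa(V),\qquad\qquad\Psi(V)=V\oplus\Phi(V).
\]
They are additive, hence exact. Let $\ca$ be the abelian category of triples $(V,W,\mu)$, where $\mu:\Psi(V)\la W$ is linear. Kernels and cokernels are computed componentwise.

The functors $P(V)=(V,\Psi(V),1)$ and $Q(W)=(0,W,0)$ are left adjoint to the two exact forgetful functors, so their values are projective. Every object is a quotient of some $P(V)\oplus Q(W)$. The objects of this form are exactly those with $\mu$ injective, a condition inherited by subobjects. Thus these are all the projectives, and $\ca$ is hereditary.

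The coproduct of objects $(V_i,W_i,\mu_i)$ has first component $\bigoplus V_i$. Its second component $W$ is the pushout of $\bigoplus W_i\longleftarrow\bigoplus\Psi(V_i)\hookrightarrow\Psi(\bigoplus V_i)$, giving a natural exact sequence
\[
0\la\bigoplus W_i\la W\la\Psi\Big(\bigoplus V_i\Big)\Big/\bigoplus\Psi(V_i)\la0 .
\]
The outer terms are exact functors of the family, because short exact sequences of families of vector spaces split. Hence coproducts in $\ca$ are exact.

Let $\ct_K$ be the homotopy category of complexes of projectives in $\ca$. It has small Hom sets and termwise coproducts. Since $\ca$ is hereditary, each complex is a direct sum of shifted two-term resolutions of its cohomology objects, and $\ct_K$ is the derived category of $\ca$. Put $G=\coprod_{n\in\mathbb Z}\T^n\big(P(\F)\oplus Q(\F)\big)$. Then $\Gamma(x)$ is the product of the components of all the $H^n(x)$. Thus $\Gamma(x)=0$ forces $x=0$, and $\Gamma(f)$ is surjective exactly when every $H^n(f)$ is an epimorphism. As $H^n$ respects coproducts, we conclude
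\begin{enumerate}[\upshape(i)]
\item $\ct_K$ is perfectly generated.
\end{enumerate}
Counting chain maps gives
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{1}
\item Suppose the terms of $x$ have the form $P(V)\oplus Q(W)$ with $\dim V,\dim W\leq\nu$, where $\nu$ is infinite. Then $|\Hom(x,x^{(\lambda)})|\leq|\Psi(\F^{(\lambda)})|^\nu$ for all $\lambda\geq\nu$.
\end{enumerate}
Finally let $s$ be the cone of the monomorphism $Q(\F)\la P(\F)$ given by $1\in\F=\Psi(\F)$. Applying $\Hom(-,X)$ to this monomorphism, with $X=(V,W,\mu)$, yields the restriction $\mu|_V:V\la W$. Therefore
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{2}
\item $\Hom(s,X)$ and $\Hom(s,\T X)$ are the kernel and the cokernel of $\mu|_V$, and the other $\Hom(s,\T^nX)$ vanish.
\end{enumerate}
\end{construction}

\begin{prop}\label{strict}
Let $K$ be the class of strong limit cardinals. Then $\ct_K$ satisfies the hypotheses of Theorem~\ref{main}, but $s$ lies in no well generated localizing subcategory of $\ct_K$.
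\end{prop}

\begin{proof}
Given $x$, choose $\nu$ as in Construction~\ref{comma}(ii) and put $\lambda=(2^\nu)^+$. No $\kappa\in K$ satisfies $\nu<\kappa\leq\lambda$, so $|\Psi(\F^{(\lambda)})|\leq\lambda^\nu=\lambda$. Hence $|\Hom(x,x^{(\lambda)})|\leq\lambda$, and the growth is moderate.

The object $s^{(I)}$ is the triple with $V=\F^{(I)}$ and $W=\Phi(V)$, the map $\mu$ being the projection. Thus $\Hom(s,\T s^{(I)})=\Phi(\F^{(I)})$, naturally in $I$. For $\kappa\in K$, the class of the identity in $\Phi_\kappa(\F^{(\kappa)})$ gives a map $s\la\T s^{(\kappa)}$ which does not factor through $<\kappa$ summands. Since $K$ is unbounded, $s$ is not $\alpha$--small, for any $\alpha$, in any localizing subcategory containing it. But in a well generated category each object is $\alpha$--small for some $\alpha$.
\end{proof}

\begin{prop}\label{sharp}
Let $K$ be the class of all infinite cardinals. Each object $x$ of the perfectly generated category $\ct_K$ satisfies $|\Hom(x,x^{(\lambda)})|\leq2^\lambda$ for all sufficiently large $\lambda$. The set $S=\{\T^ns\mid n\in\mathbb Z\}$ does not generate a t--structure.
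\end{prop}

\begin{proof}
The bound follows from Construction~\ref{comma}(ii), since $|\Psi(\F^{(\lambda)})|\leq2^\lambda$.

Let $V_0$ be infinite dimensional and put $t=P(V_0)$. Suppose there is a triangle $u\la t\la v$ with $u\in\gen S$ and $v\in S^\perp$. Then $\Hom(v,Y)\la\Hom(t,Y)$ is bijective for every $Y\in S^\perp$. Because $t$ is a projective placed in degree zero, the map $t\la v$ factors through the direct summand $X=H^0(v)$. So $X\in\ca\cap S^\perp$, and $\Hom(X,Y)\la\Hom(t,Y)$ is bijective for every $Y\in\ca\cap S^\perp$.

By Construction~\ref{comma}(iii), the category $\ca\cap S^\perp$ is equivalent to the category of vector spaces $V$ equipped with a map $\Phi(V)\la V$. Thus $X$ provides an initial object among the vector spaces $V$ equipped with a map $V_0\oplus\Phi(V)\la V$. Lambek's lemma \cite{Lam} says that the structure map of an initial algebra for an endofunctor is invertible. Hence $V\cong V_0\oplus\Phi(V)$.

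In particular $\kappa=\dim V=|V|$ is infinite. Divide a basis of $V$ into $\kappa$ blocks of size $\kappa$. The coordinate projections onto unions of blocks are $2^\kappa$ endomorphisms whose pairwise differences have rank $\kappa$. So $|V|\geq|\Phi_\kappa(V)|\geq2^\kappa$, a contradiction.
\end{proof}

\section{The dual theorem}

\begin{defin}\label{pf}
A set of objects $E\subset\ct$ is \emph{phantom-free} if there is an object $d$ with the following property: every nonzero map $w\la e$, with $e\in E$, has a nonzero composite with some map $d\la w$.

Given a class of objects $\cx$, a map $c\la y$ is \emph{$\cx$--null} if its composite with every map from $y$ to an object of $\cx$ vanishes.
\end{defin}

\begin{example}
In a compactly generated category $\ct_0$, a pure-injective object receives no nonzero phantom map \cite[Theorem~1.8]{Kra00}. So every set of pure-injectives is phantom-free, with $d$ the coproduct of representatives of the compact objects. More generally, suppose $q:\ct_0\la\ct$ has a fully faithful right adjoint taking $E\subset\ct$ to pure-injectives. By adjunction, $q(d)$ shows that $E$ is phantom-free. This covers the pure-injective objects in the standard well generated categories of \cite{SS20}.
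\end{example}

\begin{lemma}\label{solution}
Let $\ct$ have coproducts and let $E$ be phantom-free. For each object $c$ there is a set $\cn(c)$ of $E$--null maps $c\la c'$, such that every $E$--null map out of $c$ factors through one of them.
\end{lemma}

\begin{proof}
Let $d$ be as in Definition~\ref{pf}, and let $\Lambda$ be the set of nonzero maps from $c$ to objects of $E$. Consider the maps $g:d^{(\Lambda)}\la c$ with $\ph g\neq0$ for all $\ph\in\Lambda$, and let $\cn(c)$ consist of one cone $c\la c'$ for each of them. No $\ph\in\Lambda$ factors through such a cone, so these maps are $E$--null.

Now let $f:c\la y$ be $E$--null, with fiber $w\la c$. No $\ph\in\Lambda$ factors through $f$, so each $\ph$ is nonzero on $w$, and remains nonzero after composing with some $d\la w$. Assemble these into a map $g:d^{(\Lambda)}\la w\la c$. It is one of the maps considered above, and $fg=0$.
\end{proof}

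\begin{theorem}\label{dual}
Let $\ct$ be perfectly generated and of moderate growth, and let $E$ be a phantom-free set of objects. Let $\cv$ be the closure of $E$ under products, extensions, direct summands and $\Tm$. Then $\cv$ is the coaisle of a t--structure, and this t--structure is generated by a set of objects.
\end{theorem}

\begin{proof}
Replacing $E$ by $\bigcup_{n\geq0}\T^{-n}E$ and $d$ by $\coprod_{n\geq0}\T^{-n}d$, we may assume $\Tm E\subset E$. Then $\cu={}^\perp E$ is a pre-aisle closed under coproducts, and $\cv\subset\cu^\perp$.

Let $G$ be as in Reminder~\ref{perfect}. There is only a set of sequences $G=c_0\la c_1\la\cdots$ in which each $c_n\la c_{n+1}$ belongs to $\cn(c_n)$. Let $S$ be the set of their homotopy colimits. For $e\in E$, both $\Hom(-,e)$ and $\Hom(-,\Tm e)$ take the endomorphism $1-\sh$ of $\coprod c_n$ to the identity. Hence $S\subset\cu$. We will use the following observation twice.
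\begin{enumerate}[\upshape(i)]
\item Let $\cm$ be a class of maps with target $y$. Suppose every $c\la y$ in $\cm$ factors as $c\la c'\la y$, with the first map in $\cn(c)$ and the second in $\cm$. Then every $G\la y$ in $\cm$ factors through an object of $S$.
\end{enumerate}
Indeed, repeated factorization gives one of our sequences together with compatible maps $c_n\la y$, and these extend to the homotopy colimit.
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{1}
\item $\cu=\gen S$, and this is an aisle.
\end{enumerate}
By Theorem~\ref{main}, $\gen S\subset\cu$ is an aisle. Given $x\in\cu$, form the triangle $u\la x\la v$ with $u\in\gen S$ and $v\in S^\perp$. Then $v\in\cu$, so every map to $v$ is $E$--null. By Lemma~\ref{solution} we may apply (i) to the class of all maps to $v$. Thus every $G\la v$ factors through $S$ and vanishes. Hence $v=0$, proving (ii).

It remains to show that $\cu^\perp\subset\cv$. Let $\cl^\rho\subset\cv$ be the subcategories obtained by applying Construction~\ref{levels} to $E$ in $\ct^{\rm op}$. By the dual of Lemma~\ref{precover}, each $y$ admits a triangle $y_\rho\la y\la l_\rho$ whose second map is an $\cl^\rho$--preenvelope. Its first map is then $\cl^\rho$--null. Call a map \emph{null} if it is $\cl^\rho$--null for every $\rho$.
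\begin{enumerate}[\upshape(i)]\setcounter{enumi}{2}
\item For every $y$, the class of null maps to $y$ satisfies the hypothesis of (i).
\end{enumerate}
Let $f:c\la y$ be null. Let $F_\rho$ be the set of factorizations $c\la c'\la y$ of $f$, in which the first map lies in $\cn(c)$ and the second is $\cl^\rho$--null. We show that $F_\rho$ is nonempty. Let $z\la y_\rho$ be the fiber of an $\cl^0$--preenvelope of $y_\rho$; it is $E$--null. The cone of $z\la y_\rho\la y$ lies in $\cl^{\rho+1}$, so $f$ lifts to $z$. The resulting map $c\la y_\rho$ is $E$--null, and therefore factors through some $c\la c'$ in $\cn(c)$. Then $c\la c'\la y_\rho\la y$ gives an element of $F_\rho$. Now the $F_\rho$ form a decreasing chain of nonempty sets indexed by all the ordinals. Such a chain is eventually constant, and any element of its intersection is the factorization needed for (iii).
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{3}
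\item Each $y\in\cu^\perp$ admits a ghost $y'\la y$, with $y'\in\cu^\perp$ and with cone in $\cv$.
\end{enumerate}
By (i) and (iii), a null map $G\la y$ factors through $S\subset\cu$ and so vanishes. The subgroups of $\cl^\rho$--null maps in $\Hom(G,y)$ decrease with $\rho$ and are eventually constant, so one of them is zero. For that $\rho$ the map $y_\rho\la y$ is a ghost. Its cone is $l_\rho\in\cv$, and $y_\rho\in\Tm l_\rho*y\subset\cu^\perp$. This proves (iv).

Given $y\in\cu^\perp$, iterate (iv) to obtain a sequence of ghosts $\cdots\la y^2\la y^1\la y^0=y$ with cones in $\cv$. The functor $\Gamma$ takes the endomorphism $1-\sh$ of $\prod y^n$ to the identity, so $1-\sh$ is invertible. The dual of Lemma~\ref{telescope} gives $y\in\Tm w*w$, where $w=\prod\cone(y^n\la y)$ lies in $\cv$. Hence $y\in\cv$.
\end{proof}

Large cardinals make the hypothesis on $E$ automatic. Strong compactness has long been used in a similar way for radicals of abelian groups, see Bagaria and Magidor \cite{BM} and the references there.

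\begin{reminder}\label{Ex}
An uncountable regular cardinal $\kappa$ is \emph{strongly compact} if every $\kappa$--complete filter extends to a $\kappa$--complete ultrafilter. Such a $\kappa$ is inaccessible \cite[Chapter~20]{Jech}.

Let $\ct$ be $\alpha$--compactly generated and let $\kappa\geq\alpha$ be regular. The subcategory $\ct^\kappa$ of $\kappa$--compact objects is essentially small. It is the smallest thick subcategory containing $\ct^\alpha$ and closed under coproducts of $<\kappa$ objects \cite[Lemma~4.4.5]{Nee01}. Let $\mathscr E$ be the category of additive functors from $(\ct^\kappa)^{\rm op}$ to abelian groups which take such coproducts to products. It is abelian, with kernels and cokernels computed objectwise. The restricted Yoneda functor $\cy:\ct\la\mathscr E$ is homological and respects coproducts \cite[Lemma~6.1.4 and Proposition~6.2.6]{Nee01}.
\end{reminder}

\begin{prop}\label{compact}
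Let $\ct$ be $\alpha$--compactly generated and let $e\in\ct$. Suppose $\kappa>\alpha$ is strongly compact, with $|\Hom(c,e)|<\kappa$ for all $c\in\ct^\alpha$. Then $\{e\}$ is phantom-free.
\end{prop}

\begin{proof}
Since $\kappa$ is inaccessible, Reminder~\ref{Ex} shows that $|\Hom(c,e)|<\kappa$ for all $c\in\ct^\kappa$.
\begin{enumerate}[\upshape(i)]
\item If $c\in\ct^\kappa$ and $I\subset\cy(c)$ is a subobject in $\mathscr E$, then every $\theta:I\la\cy(e)$ extends to $\cy(c)$.
\end{enumerate}
Suppose not. Then for each $h:c\la e$ there is a map $i_h:c_h\la c$ in $I(c_h)$ with $\theta(i_h)\neq hi_h$. There are $<\kappa$ of these maps, so they assemble to an element $i:\coprod c_h\la c$ of $I(\coprod c_h)$. Let $j$ be the fiber of $i$. We have $\theta(i)j=\theta(ij)=0$, so $\theta(i)=hi$ for some $h$. Restricting to $c_h$ gives a contradiction.
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{1}
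\item $\cy(e)$ is injective in $\mathscr E$.
\end{enumerate}
Let $A\subset B$ and $\ph:A\la\cy(e)$ be given. Let $\Omega$ be the disjoint union of the $B(c)$, with $c$ in a skeleton of $\ct^\kappa$. For $b\in B(c)$ write $\langle b\rangle$ for the image of the corresponding map $\cy(c)\la B$. Apply (i) to the preimage of $A$ in $\cy(c)$. The extension vanishes on the kernel of $\cy(c)\la B$, and so induces a map $\psi_b:\langle b\rangle\la\cy(e)$ agreeing with $\ph$ on $A\cap\langle b\rangle$.

For $a\in\Omega$ put $\Omega_a=\{b\in\Omega\mid a\in\langle b\rangle\}$. Any $<\kappa$ of these sets have a common element, because $B$ takes coproducts of $<\kappa$ objects to products. So some $\kappa$--complete ultrafilter on $\Omega$ contains them all. The function $b\mapsto\psi_b(a)$ on $\Omega_a$ takes $<\kappa$ values, hence is constant on a set in the ultrafilter. Call this value $\psi(a)$. Additivity, naturality and agreement with $\ph$ are expressed by equations involving finitely many elements of $\Omega$, and each such equation holds for almost all $\psi_b$. Thus $\psi:B\la\cy(e)$ is a morphism extending $\ph$, proving (ii).

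By (ii), the natural map $\Hom(w,e)\la\Hom_{\mathscr E}\big(\cy(w),\cy(e)\big)$ is a transformation between cohomological functors of $w$, both taking coproducts to products. It is bijective on $\ct^\kappa$ by Yoneda's lemma, hence on all of $\ct$. So every nonzero map $w\la e$ is nonzero on some object of $\ct^\kappa$. Take $d$ to be the coproduct of a skeleton of $\ct^\kappa$.
\end{proof}

\begin{corollary}\label{dualcor}
Assume there is a proper class of strongly compact cardinals. If $\ct$ is well generated, then every set of objects of $\ct^{\rm op}$ generates a t--structure.
\end{corollary}

\begin{proof}
Let $E$ be the set. Proposition~\ref{compact} applies to the product of its members. Each member is a direct summand of this product, so $E$ is phantom-free. Now use Example~\ref{wellgen} and Theorem~\ref{dual}.
\end{proof}

\section{The dual theorem in the constructible universe}

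Throughout this section we assume $V=L$ and that there is no weakly compact cardinal. In particular there is a definable well-ordering of the universe, which we use to make choices.

\begin{reminder}\label{jensen}
Let $\theta$ be an uncountable regular cardinal. By theorems of Jensen \cite{Jen}, see also \cite[Chapter~VI]{EM}, there is a set $Z\subset\theta$ of ordinals of cofinality $\omega$ such that
\begin{enumerate}[\upshape(i)]
\item Every limit ordinal $\tau<\theta$ has a closed unbounded subset disjoint from $Z$.
\item The principle $\diamondsuit(Z)$ holds. In particular there are functions $g_\delta:\delta\la\F[x]$, for $\delta\in Z$, such that every $g:\theta\la\F[x]$ satisfies $g|_\delta=g_\delta$ for some $\delta\in Z$.
\end{enumerate}
For each $\delta\in Z$ fix a sequence $\delta_0<\delta_1<\cdots$ with supremum $\delta$. A standard consequence of (i) is
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{2}
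\item For each $\tau<\theta$ there are integers $n_\delta$, for $\delta\in Z$ with $\delta\leq\tau$, such that the tails $\{\delta_n\mid n\geq n_\delta\}$ are pairwise disjoint.
\end{enumerate}
This is proved by induction on $\tau$, and only limit ordinals need an argument. Take a closed unbounded subset of $\tau$ containing $0$ and missing $Z$. Each $\delta\in Z\cap\tau$ lies between two consecutive members $\gamma<\gamma'$. Use the tail supplied by (iii) for $\gamma'$, shortened to lie above $\gamma$. If $\tau\in Z$, shorten it further to avoid the finitely many $\tau_n$ below $\delta$.
\end{reminder}

By a \emph{tower} we mean an inverse system of modules $M_\sigma$, indexed by ordinals, in which each $M_{\sigma+1}\la M_\sigma$ is surjective and $M_\tau=\varprojlim_{\sigma<\tau}M_\sigma$ for limit $\tau$. All the maps in a tower are surjective.

The countable case of the next lemma is the classical slenderness argument. The equations in the uncountable case are of the kind used in Shelah's work on the Whitehead problem. Both are explained in \cite{EM}.

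\begin{lemma}\label{slender}
Let $\theta$ be a limit ordinal and let $(M_\sigma)_{\sigma\leq\theta}$ be a tower of $\F[x]$--modules. Every $\F[x]$--linear map $\ph:M_\theta\la\F[x]$ factors through some $M_\sigma$ with $\sigma<\theta$.
\end{lemma}

\begin{proof}
Passing to a closed cofinal set of indices, we may assume $\theta$ is a regular cardinal. Let $N_\sigma$ be the kernel of $M_\theta\la M_\sigma$, and suppose $\ph(N_\sigma)\neq0$ for all $\sigma<\theta$.

Assume first that $\theta=\omega$. Choose $m_n\in N_n$ with $\ph(m_n)\neq0$, and integers $0=r_0<r_1<\cdots$ such that $x^{r_{n+1}}$ does not divide $x^{r_n}\ph(m_n)$. For each $\e\in\F^\omega$ the sum $\sum\e_nx^{r_n}m_n$ converges in $M_\omega$. If two sequences first differ at $n$, then the values of $\ph$ on the two sums differ by $x^{r_n}\ph(m_n)$ modulo $x^{r_{n+1}}$. So $\ph$ takes uncountably many values, which is impossible.

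Now assume $\theta>\omega$, and use the notation of Reminder~\ref{jensen}. The decreasing chain $\ph(N_\sigma)$ of subsets of the countable set $\F[x]$ is eventually constant. So there are $a\neq0$ and $m_\sigma\in N_\sigma$ with $\ph(m_\sigma)=a$ for all $\sigma$. For each $\delta\in Z$ choose $\e_{\delta,n}\in\F$ so that the power series
\[
p_\delta=\sum_{n\geq0}x^n\big(g_\delta(\delta_n)+\e_{\delta,n}a\big)
\]
is not a polynomial. This is possible because the uncountably many choices give distinct series. Consider the following equations, in the unknowns $w_\sigma$ for $\sigma<\theta$ and $z_{\delta,n}$ for $\delta\in Z$ and $n\geq0$:
\begin{equation}\tag{$*_{\delta,n}$}
z_{\delta,n}=xz_{\delta,n+1}+w_{\delta_n}+\e_{\delta,n}m_\delta .
\end{equation}
They have no solution in $M_\theta$. For given one, put $g(\sigma)=\ph(w_\sigma)$ and choose $\delta\in Z$ with $g|_\delta=g_\delta$. Then the polynomial $\ph(z_{\delta,0})$ is congruent to $p_\delta$ modulo every power of $x$, which is absurd.

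We reach a contradiction by constructing compatible solutions in $M_\tau$ for all $\tau\leq\theta$. The solution in $M_\tau$ will satisfy
\begin{equation}\tag{$\dagger$}
w_\sigma=0\ \text{ if }\sigma\geq\tau,\qquad\qquad z_{\delta,n}=0\ \text{ if }\delta_n\geq\tau .
\end{equation}
In $M_0$ take all the unknowns to be zero. At limit ordinals take the inverse limit of the earlier solutions.

Suppose the solution in $M_\tau$ is given, and let $N$ be the kernel of $M_{\tau+1}\la M_\tau$. Put $w_\sigma=0$ for $\sigma\geq\tau$. Lift arbitrarily the $w_\sigma$ with $\sigma<\tau$ and the $z_{\delta,n}$ with $\delta\leq\tau$. The equations with $\delta\leq\tau$ then hold modulo $N$. Choose $n_\delta$ as in Reminder~\ref{jensen}(iii). Each $w_\sigma$ occurs in at most one of the equations with $\delta\leq\tau$ and $n\geq n_\delta$. So we can make all of these hold by adding elements of $N$ to the corresponding $w_{\delta_n}$. Next, for each $\delta\leq\tau$, add elements of $N$ to $z_{\delta,n_\delta-1},\ldots,z_{\delta,0}$, in this order, to satisfy the remaining equations for that $\delta$.

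If $\delta>\tau$, then $m_\delta$ vanishes in $M_{\tau+1}$. We define $z_{\delta,n}$ to be the finite sum $\sum_{i\geq n}x^{i-n}w_{\delta_i}$. This satisfies $(*_{\delta,n})$ and $(\dagger)$. It lifts the given element of $M_\tau$, since the equations and $(\dagger)$ force the same formula there. The induction is complete.
\end{proof}

\begin{theorem}\label{inL}
Assume $V=L$ and that there is no weakly compact cardinal. Let $R=\F\langle x,y\rangle$. Let $E$ be the $R$--module $\F[x]$, on which $x$ acts by multiplication, while $y\cdot1=0$ and $y\cdot x^{n+1}=x^n$. Then the colocalizing subcategory $\cv\subset\D(R)$ generated by $E$ is not reflective. Equivalently, the set $\{\T^nE\mid n\in\mathbb Z\}$ does not generate a t--structure on $\D(R)^{\rm op}$.
\end{theorem}

\begin{proof}
An endomorphism of $E$ is multiplication by a polynomial killed by $y$, so $\Hom_R(E,E)=\F$. More generally
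\begin{enumerate}[\upshape(i)]
\item For any set $B$, the projections form a basis of $\Hom_R(E^B,E)$.
\end{enumerate}
To see this well-order $B$ and use induction on the order type, applying Lemma~\ref{slender} at limit ordinals.

We define a tower of $R$--modules indexed by all the ordinals. Let $M_0=\F$, with $x$ and $y$ acting by zero. Given $M_\sigma$, choose a basis $B_\sigma$ of $\Ext^1_R(M_\sigma,E)$, and let
\[
0\la E^{B_\sigma}\la M_{\sigma+1}\la M_\sigma\la0
\]
be the extension whose pushout along the projection indexed by $b\in B_\sigma$ is $b$. By (i) the connecting map $\Hom_R(E^{B_\sigma},E)\la\Ext^1_R(M_\sigma,E)$ is bijective. The long exact sequence, together with Lemma~\ref{slender} at limit ordinals, now gives by induction
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{1}
\item For all $\sigma$ we have $\Hom_R(M_\sigma,E)=0$, and $\Ext^1_R(M_\sigma,E)\la\Ext^1_R(M_{\sigma+1},E)$ is the zero map.
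\end{enumerate}
Next we prove that the tower never stops growing.
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{2}
\item For all $\sigma$ we have $\Ext^1_R(M_\sigma,E)\neq0$. Consequently $|M_\sigma|\geq|\sigma|$.
\end{enumerate}
Any module $M$ has the standard free resolution $0\la(R\otimes M)^2\la R\otimes M\la M\la0$. So $R$ is hereditary, and $\Ext^1_R(M,E)$ is the cokernel of
\[
\Hom_\F(M,E)\la\Hom_\F(M,E)^2,\qquad f\mapsto(xf-fx,\ yf-fy).
\]
If it vanishes, then every $\F$--linear $g:M\la E$ equals $yf-fy$ for some $\F[x]$--linear $f$. This fails for $M=M_0$, where $f$ must be zero. It fails for $M=E$, where there are countably many $f$ and uncountably many $g$.

We continue by induction. If $B_\sigma$ is nonempty then $E$ is a submodule of $M_{\sigma+1}$, and so $\Ext^1_R(M_{\sigma+1},E)$ surjects onto $\Ext^1_R(E,E)\neq0$. If $\tau$ is a limit ordinal, the kernels $N_\sigma$ of $M_\tau\la M_\sigma$ are strictly decreasing by induction. Choose $m_\sigma\in N_\sigma\setminus N_{\sigma+1}$. These elements are linearly independent, so some $\F$--linear $g:M_\tau\la E$ takes them all to $1$. But by Lemma~\ref{slender} any $\F[x]$--linear $f$ vanishes on one of the $R$--submodules $N_\sigma$, and then so does $yf-fy$. This proves (iii).
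\begin{enumerate}[\upshape(i)]\setcounter{enumi}{3}
\item The kernel $K_\sigma$ of $M_\sigma\la M_0$ belongs to $\cv$.
\end{enumerate}
The modules lying in $\cv$ are closed under products and extensions. They are closed under kernels because, over a hereditary ring, the kernel of a map of modules is a direct summand of its fiber. Hence they are closed under inverse limits, and (iv) follows by induction.
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{4}
\item Let $v\in\cv$. For every $\sigma$ and every $n\in\mathbb Z$, each map $M_\sigma\la\T^nv$ vanishes on $M_\tau$ for some $\tau>\sigma$.
\end{enumerate}
The objects $v$ with this property are closed under $\T^{\pm1}$, direct summands and extensions. They are closed under products because every set of ordinals is bounded. And they include $E$, by (ii) and because $R$ is hereditary.

Now suppose $\cv$ is reflective, so that there is a triangle $u\la M_0\la v$ with $u\in{}^\perp\cv$ and $v\in\cv$. Fix $\sigma$. By (iv) the map $u\la M_0$ lifts to $u\la M_\sigma$. The cone $v_\sigma$ of the lift fits in a triangle $v_\sigma\la v\la\T K_\sigma$, and so lies in $\cv$. By (v) the composite $M_\tau\la M_\sigma\la v_\sigma$ vanishes for some $\tau$. Thus the surjection $M_\tau\la M_\sigma$ factors through $u$. It follows that every $M_\sigma$ is a quotient of the single module $H^0(u)$, contradicting (iii).
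\end{proof}

\begin{thebibliography}{99}

\bibitem{AJS} L.~Alonso Tarr\'{\i}o, A.~Jerem\'{\i}as L\'opez and M.~J.~Souto Salorio, \emph{Construction of $t$-structures and equivalences of derived categories}, Trans. Amer. Math. Soc. \textbf{355} (2003).

\bibitem{BM} J.~Bagaria and M.~Magidor, \emph{Group radicals and strongly compact cardinals}, Trans. Amer. Math. Soc. \textbf{366} (2014).

\bibitem{BCHS} T.~Barthel, N.~Castellana, D.~Heard and B.~Sanders, \emph{Cosupport in tensor triangular geometry}, arXiv:2303.13480.

\bibitem{Bon} M.~V.~Bondarko, \emph{On perfectly generated weight structures and adjacent $t$-structures}, arXiv:1909.12819.

\bibitem{CG} C.~Casacuberta and J.~J.~Guti\'errez, \emph{Homotopy reflectivity is equivalent to the weak Vop\v{e}nka principle}, arXiv:2410.21244.

\bibitem{CGR} C.~Casacuberta, J.~J.~Guti\'errez and J.~Rosick\'y, \emph{Are all localizing subcategories of stable homotopy categories coreflective?}, Adv. Math. \textbf{252} (2014).

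\bibitem{CN} C.~Casacuberta and A.~Neeman, \emph{Brown representability does not come for free}, Math. Res. Lett. \textbf{16} (2009).

\bibitem{Chr} J.~D.~Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998).

\bibitem{EM} P.~C.~Eklof and A.~H.~Mekler, \emph{Almost free modules}, revised edition, North-Holland, 2002.

\bibitem{Fra} J.~Franke, \emph{On the Brown representability theorem for triangulated categories}, Topology \textbf{40} (2001).

\bibitem{Jech} T.~Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

\bibitem{Jen} R.~B.~Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972).

\bibitem{KV} B.~Keller and D.~Vossieck, \emph{Aisles in derived categories}, Bull. Soc. Math. Belg. S\'er. A \textbf{40} (1988).

\bibitem{Kou} V.~Koubek, \emph{Set functors}, Comment. Math. Univ. Carolinae \textbf{12} (1971).

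\bibitem{Kra00} H.~Krause, \emph{Smashing subcategories and the telescope conjecture---an algebraic approach}, Invent. Math. \textbf{139} (2000).

\bibitem{Kra01} H.~Krause, \emph{On Neeman's well generated triangulated categories}, Doc. Math. \textbf{6} (2001).

\bibitem{Kra02} H.~Krause, \emph{A Brown representability theorem via coherent functors}, Topology \textbf{41} (2002).

\bibitem{Lam} J.~Lambek, \emph{A fixpoint theorem for complete categories}, Math. Z. \textbf{103} (1968).

\bibitem{Nee01} A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. \textbf{148}, Princeton University Press, 2001.

\bibitem{Nee10} A.~Neeman, \emph{Some adjoints in homotopy categories}, Ann. of Math. \textbf{171} (2010).

\bibitem{Nee18} A.~Neeman, \emph{The $t$-structures generated by objects}, arXiv:1808.05267.

\bibitem{SS11} M.~Saor\'{\i}n and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On exact categories and applications to triangulated adjoints and model structures}, Adv. Math. \textbf{228} (2011).

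\bibitem{SS20} M.~Saor\'{\i}n and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{$t$-structures with Grothendieck hearts via functor categories}, arXiv:2003.01401.

\bibitem{Sto} J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Locally well generated homotopy categories of complexes}, Doc. Math. \textbf{15} (2010).

\end{thebibliography}

\end{document}
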